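\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\Hess}{\mathop{\mathrm{Hess}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A direct construction of relative trisection maps]
{A direct construction of relative trisection maps on $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Saeki's theorem that every open book structure on the
boundary of a compact connected orientable $4$--manifold extends to a relative
trisection map onto the $2$--disk. The boundary may be disconnected, and the
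binding may be empty on any of its components. The map is built directly from
a Morse function, each $2$--handle contributing one cusp. The proof uses only
elementary Morse theory and the normal form of a generic path of functions.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Gay and Kirby \cite{GK4} proved that every closed connected orientable
$4$--manifold has a trisection, and that one can be obtained by pulling back
three sectors of the disk under a suitable generic map. They also treated
$4$--manifolds with connected boundary, where a trisection induces an open book
structure on the boundary. Disconnected boundaries were handled by Castro
\cite{Ca} and by Castro, Gay and Pinz\'on-Caicedo \cite{CGP}, using handle
decompositions. More recent handle arguments can be found in \cite{CMRZ, Di}.
These arguments produce decompositions rather than maps.

Saeki \cite[Theorem~3.1]{Sa} showed that any open book structure on the
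boundary extends to a \emph{relative trisection map}. His proof passes to maps
into $S^2$, eliminates their definite folds, applies the algorithm of Baykur
and Saeki \cite{BS}, and returns to the disk, where new definite folds have to
be eliminated. He also gave a second proof \cite[Theorem~4.1]{Sa}. It starts
from the existence of relative trisections and their correspondence with
diagrams \cite{CGP0, CGP}, and it needs a nonempty binding on every boundary
component.

The purpose of this paper is to prove the full theorem without any of these
tools. We write the map as $f=(t,h)$, take for $t$ an ordinary Morse function,
and construct $h$ on the levels of $t$. Two observations keep the proof short.
First, a critical point of index $2$ can be written as
\[
t=x^3+wx+y^2-z^2,
\]
so that $(t,w)$ is an indefinite cusp. We therefore choose $h$ on the
\emph{critical} level, starting from $w$. Each $2$--handle then gives one cusp,
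already in its final position, and no attaching circle or framing has to be
adjusted. Second, the local minima of a family of functions can be removed by a
formula: one takes a smoothed minimum with a convex function near an arc. This
replaces the swallowtail arguments of two-parameter Cerf theory.

The general plan is that of Gay and Kirby \cite[\S3]{GK4}: build the map from
left to right, interpolate by paths of functions on $3$--manifolds, and balance
the sectors by inserting ``eyes'' (the wrinkles of \cite{EM}). In their proof,
a first map is brought into trisected form by a series of homotopies; of these
we need only the insertion of eyes. The relation between the singularities of a
generic map and the critical points of its projections is also known
\cite{Be, GK2}. Our interpolation statement, Proposition~\ref{prop:RS}, is the
Reidemeister--Singer theorem in the functional form that comes from Cerf theory;
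see \cite{Cerf}, \cite[Theorem~4.5]{GK2} and \cite[Theorem~1.6]{La}. We prove it
in full, following the outline of \cite{La} except for the removal of extrema.
Digging a tunnel to an extremum is a classical idea, and smoothed minima are a
standard tool, but we have not found the two observations above used in this
way.

Section~\ref{section2} contains the definitions and the auxiliary statements.
The map is constructed in Section~\ref{section3}. In Section~\ref{section4},
which is independent of Section~\ref{section3}, we prove the two statements
about functions on $3$--manifolds.

All manifolds and maps are of class $C^\infty$, and $S(f)$ is the singular set
of a map $f$.

\section{Preliminaries}\label{section2}

Let $M$ be a compact connected $4$--manifold with $\partial M\neq\emptyset$.
An \emph{open book structure} $OB$ on $\partial M$ amounts to a decomposition
$\partial M=(B\times D^2)\cup Q$ and a fiber bundle $\varphi:Q\to\partial D^2$
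which is the projection on $\partial Q=B\times\partial D^2$. The \emph{binding}
$B$ is a closed $1$--manifold, possibly empty. The fiber $P$ of $\varphi$ is the
\emph{page}; it may be disconnected and may have closed components. As in
\cite{Sa}, we give $M$ corners along $\partial Q$. A map $f:M\to D^2$ is
\emph{compatible} with $OB$ if it equals $\varphi$ on $Q$ and the projection on
$B\times D^2$, is a submersion near $\partial M$, and satisfies
$f^{-1}(\partial D^2)=Q$.

We call $f$ an \emph{indefinite generic map} if each of its singular points is
an \emph{indefinite fold} or an \emph{indefinite cusp}. The respective normal
forms are
\[
(t,x,y,z)\mapsto(t,\,x^2+y^2-z^2),\qquad
(t,x,y,z)\mapsto(t,\,x^3+tx+y^2-z^2).
\]
The fold image is normally oriented by the direction in which a $2$--handle is
attached to the fiber. If $f=(t,h)$, then at regular points of $t$ the singular
points of $f$ are the critical points of the restrictions of $h$ to the levels
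of $t$. A nondegenerate one of index $2$ (resp.\ $1$) is an indefinite fold
whose normal direction points upward (resp.\ downward).

The following definition puts \cite[Fig.~1]{Sa} into words.

\begin{defn}\label{def:tri}
An indefinite generic map $f:M\to D^2$ compatible with $OB$ is a
\emph{relative trisection map} if there are a regular value $z_0\in\Int D^2$,
a foliation of $D^2\setminus\{z_0\}$ by arcs running from $z_0$ to
$\partial D^2$, called \emph{rays}, and three rays $\ell_1,\ell_2,\ell_3$ with
the following properties.
\begin{enumerate}
\item[(T1)] The rays cross the fold image transversely in its normal direction;
that is, $f$ is outward directed.
\item[(T2)] Every cusp of $f(S(f))$ lies on some $\ell_i$ and points outward
along it, with one branch on each side. The multiple points of $f|_{S(f)}$ are
transverse double points off the $\ell_i$. Along each $\ell_i$, the cusp values
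come before the fold values.
\item[(T3)] The three rays $\ell_i$ carry the same number of cusps.
\end{enumerate}
\end{defn}

By (T1) and (T2), $S(f)$ covers the circle of rays, say $d$ times. Thus a thin
wedge around $\ell_i$ is crossed by $d$ disjoint arcs, of which the inner $c$
have one cusp each and the outer $d-c$ have none, with $c$ independent of $i$.
The three remaining wedges contain Cerf graphics without cusps. They are the
three boxes of \cite[Fig.~1]{Sa}.

\begin{lem}\label{lem:section}
Let $f$ be an indefinite generic map compatible with $OB$, and let
$\ell\subset D^2$ be a compact embedded arc with finitely many singular points
over it. Then each regular point over $\ell$ in the interior of its fiber lies
on a section of $f$ over $\ell$ consisting of such points. It suffices that $f$
be defined over a neighborhood of $\ell$.
\end{lem}

\begin{proof}
Between singular values, $f$ is a fiber bundle. There a section can be
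continued, and steered to any interior point of the fiber component in which it
runs. Given a singular value, take small disjoint balls around the singular
points over it. No fiber of either normal form has a compact component, so every
component of a nearby fiber has interior points outside these balls. By
compactness, sections through such points continue for a uniform length, hence
across the singular value.
\end{proof}

Next, let $N$ be a compact connected $3$--manifold with
$\partial N=P_-\cup(\partial P\times[-1,1])\cup P_+$, where $P_\pm$ are copies
of $P$. Fix a function without critical points near $\partial N$ which is
$\pm1$ on $P_\pm$ and is the projection on $\partial P\times[-1,1]$. Functions
on $N$ are required to agree with it near $\partial N$ and to map $\Int N$ into
$(-1,1)$. The second requirement is automatic if there is no local extremum in
$\Int N$.

A critical point, possibly degenerate, is a \emph{saddle} if its Hessian has
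both a positive and a negative eigenvalue. Having only saddles is an open
condition. A Morse function with only saddles is \emph{indefinite}. It is
\emph{ordered} if, in addition, its critical values of index $1$ are negative
and those of index $2$ are positive. We write $h\sim h'$ if $h$ and $h'$ are
joined by a path of Morse functions; critical values may cross along the path.

We use three standard facts.
\begin{enumerate}
\item[(A)] A connected $4$--dimensional cobordism with both ends nonempty, and a
product along its sides, has a handle decomposition with handles of indices
$1,2,3$ only, attached in this order \cite[Theorems~4.8 and 8.1]{Mi}.
\item[(B)] Let $\xi$ be a gradient-like field for a Morse function $h$, let $p$
be a critical point, and let $c<h(p)$. Suppose that the descending manifold of
$p$ meets $\{h\geq c\}$ in a compact disk. Then $h(p)$ can be lowered to any
value in $(c,h(p))$, keeping $\xi$ gradient-like, by adding a function that is
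constant near $p$ and supported near this disk. The symmetric statement holds
for raising $h(p)$. See \cite[Theorem~4.1]{Mi} and \cite[Lemma~2.1]{La}.
\item[(C)] A path $h_s$ between Morse functions on $N$ can be approximated, with
its ends fixed, by a \emph{generic} one. This consists of Morse functions except
for finitely many births and deaths, at distinct times $s_0$, where
$h_s=c(s)+x^3\pm(s-s_0)x\pm y^2\pm z^2$ in local coordinates depending on $s$.
See \cite{Cerf} or \cite[\S2]{La}.
\end{enumerate}

We fix a model for births. Let $\chi:\R^3\to[0,1]$ be a radial function with
compact support, equal to $1$ on the ball of radius $2$, with
$|\nabla\chi|\leq1/2$. For $a,b\in[-1,1]$, set
\[
\mu_{a,b}=x^3+\bigl((1-\chi)a+\chi b\bigr)x+y^2-z^2 .
\]
At a critical point we have $3x^2\leq1+|x|$ and $2|y|,2|z|\leq|x|$, so the point
lies inside that ball. Hence $\mu_{a,b}$ has the same critical points as
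$x^3+bx+y^2-z^2$ and agrees with it near them. There are none for $b>0$. For
$b<0$ there are two, of indices $1$ and $2$, with values $-2|b/3|^{3/2}$ and
$2|b/3|^{3/2}$.

The functions $(\mu_{1,1},y,z)$ are global coordinates on $\R^3$. Let $V$ be a
round ball about $0$ in these coordinates whose interior contains the support of
$\chi$.

\begin{defn}
Let $h$ be an indefinite Morse function. A \emph{birth chart} is an embedding
$e:V\to\Int N$ such that $h\circ e=c+\kappa\mu_{1,1}$ for constants $c$ and
$\kappa>0$. Every interior regular point is the center of such a chart.
Replacing $\mu_{1,1}$ by $\mu_{1,b}$, with $b$ decreasing from $1$ to $-1$, is a
\emph{birth at level $c$}. The final function is a \emph{stabilization} of $h$.
We write $h^{(n)}$ for any result of $n$ successive stabilizations.
\end{defn}

The next two statements are proved in Section~\ref{section4}.

\begin{lem}\label{lem:min}
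Let $U=D^2\times[0,1]$, with coordinates $(x,y,z)$ and axis $A=\{x=y=0\}$. Let
$h_s$, $s\in[0,1]$, be a family of functions on $U$, zero where $z=0$ and
positive elsewhere. Suppose that
\begin{enumerate}
\item[(i)] at every critical point on $A$, the Hessian has at least two positive
eigenvalues;
\item[(ii)] every critical point that is not a saddle lies in the interior of
the arc $A$.
\end{enumerate}
Then the family can be changed, away from $\partial U$, into one that has only
saddles. If $h_0$ and $h_1$ have only saddles, they can be left unchanged.
\end{lem}

\begin{prop}\label{prop:RS}
Let $h_0$ and $h_1$ be indefinite Morse functions on $N$.
\begin{enumerate}
\item If $h_0\sim h_1$, then $h_0^{(1)}\sim h_1^{(1)}$ for all choices of birth
charts.
\item There are $m,n\geq0$ such that $h_0^{(m)}\sim h_1^{(n)}$.
\item If $h_0\sim h_1$ and both are ordered, then they are joined by a path of
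ordered functions.
\end{enumerate}
\end{prop}

\section{Construction of a relative trisection map}\label{section3}

\begin{thm}[{Saeki \cite[Theorem~3.1]{Sa}}]\label{thm1}
Let $M$ be a compact connected orientable $4$--manifold whose boundary is
nonempty and possibly disconnected. For every open book structure $OB$ on
$\partial M$, there is a relative trisection map $f:M\to D^2$ compatible with
$OB$.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=1.8cm]
\draw[gray] (-3,-1) rectangle (3,1);
\draw[dotted] (-3,0) node[left]{$\ell_1$} -- (3,0) node[right]{$\ell_3$};
\draw[dotted] (0,0) -- (0,1) node[above]{$\ell_2$};
\foreach \i in {-1,1}{
 \draw[thick] (\i,.2) -- (.4*\i,.2) .. controls (.1*\i,.2) and (0,.3) .. (0,.48);
 \draw[thick] (\i,-.2) -- (0,-.2);
 \foreach \j in {-1,1}{
  \draw[thick] (2.4*\i,0) .. controls (2.4*\i,.5*\j) and (1.8*\i,.75*\j)
     .. (\i,.75*\j) -- (0,.75*\j);
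  \draw[thick] (1.8*\i,0) .. controls (1.4*\i,0) and (1.4*\i,.2*\j) .. (\i,.2*\j);
  \draw[fill=white] (\i,.1*\j) rectangle (.45*\i,.85*\j);}}
\fill (0,0) circle (1pt);
\end{tikzpicture}
\caption{The singular image in $R$ after Step~4. Each curve stands for a nested
family, and each box for a Cerf graphic without cusps.}
\label{fig1}
\end{figure}

\begin{proof}
We take $D^2$ to be the disk of radius $4$ in the $(t,h)$--plane and put
$R=[-3,3]\times[-1,1]$. The components of $f$ are also denoted by $t$ and $h$,
and $h_\tau$ is the restriction of $h$ to the level $t=\tau$.
Fig.~\ref{fig1} shows the singular image we are aiming for.

\smallskip
\emph{Step 1: the boundary.}
Extend the given map $\partial M\to D^2$ over collars of $Q$ and $B\times D^2$
as a submersion, in such a way that the collar of $Q$ is a $P$--bundle over the
annulus of radii $1/2$ and $4$. Remove the part of this collar that lies over
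$D^2\setminus R$, and call the rest $M'$. It is a connected cobordism between
two copies of $P\times[-1,1]$, lying over $t=\pm3$, and it is a product along its
sides. It remains to define $f:M'\to R$, which is prescribed near $\partial M'$.

By (A), we have $M'=M_-\cup W\cup M_+$, where $M_\pm$ is a collar of the
corresponding end with $1$--handles attached and $W$ has only $2$--handles. These
three pieces will lie over $-3\leq t\leq-2$, $|t|\leq2$ and $2\leq t\leq3$.
Handles of index at least $2$ do not change the number of components. Hence
$M_\pm$ is connected, and so is $N_\pm=M_\pm\cap W$, from which $M_\pm$ is built
by $3$--handles.

\smallskip
\emph{Step 2: the $1$-- and $3$--handles.}
Let $u:C\to\R$ be a proper Morse function on a $3$--manifold, with
$u^{-1}(-3)=P$, which is the projection on $\partial C=\partial P\times\R$.
Suppose that its critical points have index $1$ and distinct values
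$u_j\in(-3,-2)$. On $C\times[-1,1]$, let $h$ be the second coordinate and put
\[
t=u+h^2,\qquad X=\{-3\leq t\leq-2\}.
\]
Near the faces of $X$ other than $t=-2$, the map $(t,h)$ is the projection
$P\times R\to R$. The function $t$ presents $X$ as a collar of $P\times[-1,1]$
with one $1$--handle for each critical point of $u$. Up to isotopy, attaching
maps of $1$--handles are determined by the components containing their feet and
by the orientations of the feet. These data can be prescribed through the choice
of $C$. So we may identify $M_-$ with $X$, and this defines $f$ on $M_-$.

The singular points are indefinite folds, with image the nested parabolas
$t=u_j+h^2$. The function $h_{-2}$ has a critical point of index $1$ on each lower
branch and one of index $2$ on each upper branch, so it is ordered. Define $f$ on
$M_+$ in the same way, with $t$ replaced by $-t$.

\smallskip
\emph{Step 3: the $2$--handles.}
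Extend $t$ over $W$ as a Morse function whose critical points $p_j$ have index
$2$ and lie on $Z=t^{-1}(0)$. Use a gradient-like field that preserves $h$ near
$\partial M'$ to identify the negative levels in $W$ with $N_-$ and the positive
ones with $N_+$. The $3$--manifold $Z^\circ=Z\setminus\bigcup_j\{p_j\}$ is
diffeomorphic to a link complement in $N_-$, so it is connected.

Near $p_j$, the Morse lemma gives $t=xw'+y^2-z^2$. Put $w=w'-x^2$, choose
distinct numbers $c_j\in(0,1/2)$, and define $h=w+c_j$ near $p_j$. Then
\[
f=(x^3+wx+y^2-z^2,\ w+c_j)
\]
is an indefinite cusp. Its singular curve is $y=z=0$, $w=-3x^2$, with image
\begin{equation}\label{eq:cusp}
(t,h)=(-2x^3,\ c_j-3x^2).
\end{equation}
Thus the cusp points upward along the $h$--axis, and $h|_{Z^\circ}$ has no
critical point near $p_j$. On a level $t=\tau\neq0$, near the singular curve, we
have $w=(\tau-y^2+z^2)/x-x^2$. The Hessian at the critical point is
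$\mathrm{diag}(-6,-2/x,2/x)$, which has index $2$ for either sign of $\tau$.

Extend $h$ to a Morse function on $Z^\circ$ with interior values in $(-1,1)$.
Through each local minimum, draw an arc that starts on $P_-=Z\cap\{h=-1\}$ and
misses the other critical points. Apply Lemma~\ref{lem:min} to the constant
family $1+h$ in a thin tube around this arc. Treat the local maxima likewise,
using $P_+$ and $1-h$. After a small perturbation, $h|_{Z^\circ}$ is an
indefinite Morse function.

Extend $h$ to a neighborhood of $Z$. For small $\ep>0$, the singular set of $f$
in $\{|t|\leq\ep\}$ consists of the cusped arcs above and one indefinite fold arc
through each critical point of $h|_{Z^\circ}$. In particular, $h_{\pm\ep}$ are
indefinite Morse functions on $N_\pm$. Being Morse is an open condition, so their
classes under $\sim$ do not depend on the small number $\ep$ or on the extension.
For the same reason, the classes do not change when $h|_{Z^\circ}$ undergoes a
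compactly supported deformation through Morse functions. Stabilizing
$h|_{Z^\circ}$ stabilizes both classes, as one sees from an extension that is
independent of $t$ near the birth chart.

Proposition~\ref{prop:RS}(2) gives $h_{\pm2}^{(m_\pm)}\sim h_{\pm\ep}^{(n_\pm)}$
for some $m_\pm$ and $n_\pm$. By part (1), we may assume that $n_-=n_+$. After
stabilizing $h|_{Z^\circ}$ this many times, we have
\begin{equation}\label{eq:match}
h_{-2}^{(m_-)}\sim h_{-\ep},\qquad h_{2}^{(m_+)}\sim h_{\ep}.
\end{equation}

Now we order the critical values on $Z^\circ$. Apply Lemma~\ref{lem:section} to
the segment $\{0\}\times[-1,1]$. It shows that the two ascending arcs in a Morse
chart at a point of index $2$ can be prolonged, through regular points of
$Z^\circ$ and with $h$ increasing, up to $P_+$. Likewise, the descending arcs at
the points of index $1$ can be prolonged down to $P_-$. By general position all
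these arcs are disjoint, so they are trajectories of a gradient-like field on
$Z^\circ$. Using (B), make the critical values of index $1$ negative, and move
those of index $2$ to distinct values in $(1/2,1)$. Extend $h$ again and shrink
$\ep$. Then \eqref{eq:match} still holds, and $h_\tau$ is ordered for
$0<|\tau|\leq\ep$.

\smallskip
\emph{Step 4: interpolation.}
We define $h$ on $N_-\times[-2,-\ep]$ as a path of functions. For
$-2\leq t\leq-1$, start from $h_{-2}$ and perform $m_-$ successive births at
level $0$. Each birth gives an indefinite cusp on the $t$--axis pointing to the
left, and ends in an ordered function. By \eqref{eq:match} and parts (1) and (3)
of Proposition~\ref{prop:RS}, the last of these functions is joined to $h_{-\ep}$
through ordered functions. Use such a path for $-1\leq t\leq-\ep$.

Proceed symmetrically on $N_+\times[\ep,2]$. Being ordered is an open condition,
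so the paths can be smoothed at the junctions. We have obtained an indefinite
generic map $f:M\to D^2$ compatible with $OB$.

\smallskip
\emph{Step 5: the rays.}
The origin $z_0$ is a regular value. As rays we take the trajectories of
\[
v=\eta\,t\,\partial_t+h\,\partial_h
\]
for a small constant $\eta>0$, modified near $z_0$ to be radial there. Let
$\ell_1,\ell_2,\ell_3$ be the negative $t$--axis, the positive $h$--axis and the
positive $t$--axis.

Apart from the vertices of the parabolas, the fold image consists of graphs
$|h|=\psi(t)>0$. They have index $2$ above the $t$--axis and index $1$ below it,
so their normal directions point away from this axis. Hence (T1) amounts to
\[
\psi-\eta\,t\,\psi'>0.
\]
Near the vertices and the cusps we have $t\psi'\leq0$, by Step~2,
\eqref{eq:cusp} and the birth model. Elsewhere $\psi$ is bounded away from $0$
and $\psi'$ is bounded. So the inequality holds for small $\eta$. At the vertices
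themselves $v$ is transverse to the parabolas, and it points in the normal
direction by continuity. This proves (T1).

Going outward along $\ell_1$ or $\ell_3$, we meet first the cusps of Step~4 and
then the vertices of Step~2. Along $\ell_2$ we meet first the cusps at the
heights $c_j<1/2$ and then the folds at heights above $1/2$. Each of these values
has one singular point over it, and there are no other cusps. After a small
perturbation away from the $\ell_i$, all multiple points are transverse double
points. This proves (T2).

\smallskip
\emph{Step 6: balancing.}
Choose a function $b:\R\to[-1,1]$ that equals $\tau^2-1$ near $[-1,1]$, is
positive for $|\tau|>1$, and equals $1$ for $|\tau|\geq2$. Define
\[
E:\R\times\R^3\to\R^2,\qquad E=(\tau,\ \mu_{1,b(\tau)}).
\]
In the coordinates $(\tau,\mu_{1,1},y,z)$, this map is the projection
$\R^2\times\R^2\to\R^2$ outside a compact set. It has only indefinite folds and
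cusps. Its singular image is an \emph{eye}: a simple closed curve with two
outward cusps, normally oriented outward.

Fix $i$, and let $\ell\subset\Int D^2$ be an initial segment of
$\{z_0\}\cup\ell_i$ that extends past all the singular values on $\ell_i$. Take a
section over $\ell$ as in Lemma~\ref{lem:section}. It has a neighborhood
$\Delta\times\R^2\subset\Int M$ on which $f$ is the projection to a thin open disk
$\Delta\supset\ell$, star-shaped with respect to the rays. Draw in $\Delta$ an eye
around $z_0$ whose fold arcs are transverse to the rays, as follows. Its cusps lie
very near $z_0$ and point along the two rays $\ell_j$, $j\neq i$. One of its arcs
runs around $\ell$ and crosses $\ell_i$ beyond all the singular values.

Identify $\Delta$ with $\R^2$ so that this curve becomes the singular image of
$E$, and replace $f$ by $E$ on $\Delta\times\R^2$. For a generic choice of the
curve, (T1) and (T2) persist. Each $\ell_j$ with $j\neq i$ gains one cusp, and
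$\ell_i$ gains none.

If $\ell_i$ carries $r_i$ cusps after Step~5, perform this operation $r_i$ times
along $\ell_i$, for $i=1,2,3$. Then each of the three rays carries $r_1+r_2+r_3$
cusps, and (T3) holds as well.
\end{proof}

\begin{rk}
The proof makes no distinction between empty and nonempty bindings. It also
allows the monodromy to permute closed components of the page.
\end{rk}

\begin{rk}
As in \cite[Corollary~3.4]{Sa}, the preimages of three sectors, each containing
one $\ell_i$, form a relative trisection consistent with $OB$. Saeki also obtains
a picture with a single box \cite[Fig.~2]{Sa}, and applications to Lefschetz
fibrations \cite[\S5]{Sa}. He derives both from an outward directed map without
cusps whose Lefschetz values lie in the central region (his map $f_9$). Our map
yields such a map directly: unsink each cusp and push the resulting Lefschetz
value inward along a ray. Both moves are always realizable \cite[\S3]{BS}.
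\end{rk}

\section{Connecting indefinite Morse functions}\label{section4}

In this section we prove Lemma~\ref{lem:min} and Proposition~\ref{prop:RS}.

\begin{proof}[Proof of Lemma~\textup{\ref{lem:min}}]
Call a critical point \emph{bad} if it is not a saddle. The pairs $(s,p)$ with
$p$ bad for $h_s$ form a compact set. Take $L$ greater than all values of the
$h_s$, and set
\[
g_s=K(x^2+y^2)+Le^{k(z-1)}+c(s),\qquad K\geq L.
\]
Here $k>0$ is fixed so large that $Le^{k(z-1)}<h_s$ at all bad points. The
function $c\geq0$ vanishes whenever $h_s$ has a bad point, and we take
$c(0)=c(1)=L$ if $h_0$ and $h_1$ have none. We drop $s$ from the notation; all
estimates are uniform in $s$. The function $g$ is convex and has no critical
points. Moreover, $g>h$ on $\partial U$, and $g<h$ at the bad points.

\smallskip
\emph{Claim. Let $K$ be large. At any point where $h=g$ and $dh+\nu\,dg=0$ with
$\nu\geq0$, the form $\Hess h+\nu\Hess g$ is positive on some vector of the plane
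$\ker dg$.}

\smallskip
This is clear if $\Hess h$ has two positive eigenvalues, since $\Hess g\geq0$.
Suppose that it does not. From $h=g$ we get $x^2+y^2\leq L/K$, so the point is
close to $A$ and $|dg|=O(\sqrt K)$. By (i) and compactness, $|dh|$ has a positive
lower bound at such points, independent of large $K$. Hence
$K\nu=K|dh|/|dg|$ tends to infinity with $K$. On a horizontal unit vector in
$\ker dg$, the form is $2K\nu+O(1)$, which proves the claim.

\smallskip
Fix such a $K$. Choose a function $\rho$ with $\rho(r)=0$ for $r\leq-1$,
$\rho(r)=r$ for $r\geq1$, and $\rho''>0$ on $(-1,1)$. For small $\delta>0$,
consider the smoothed minimum of $h$ and $g$,
\[
\tilde h=h-\delta\,\rho(r),\qquad r=(h-g)/\delta .
\]
It equals $h$ near $\partial U$, and also for $s=0,1$ if $c(0)=c(1)=L$. With
$\lambda=\rho'(r)\in[0,1]$, we have
\begin{align}
d\tilde h&=(1-\lambda)\,dh+\lambda\,dg,\notag\\
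\Hess\tilde h&=(1-\lambda)\Hess h+\lambda\Hess g
 -\delta^{-1}\rho''(r)\,(dh-dg)^2.\label{eq:hess}
\end{align}
Where $r\geq1$, there are no critical points. Where $r\leq-1$, the critical
points are those of $h$, and they are saddles because $h<g$.

Suppose that $\tilde h$ has bad points for a sequence $\delta\to0$. They satisfy
$|r|<1$. Pass to a subsequence along which these points, $s$ and $r$ converge.
At the limit we have $h=g$ and $(1-\lambda)dh+\lambda\,dg=0$. Hence $\lambda<1$
and $dh-dg=-dg/(1-\lambda)\neq0$. The last term of \eqref{eq:hess} vanishes on
the planes $\ker(dh-dg)$, which converge to $\ker dg$. So by the claim,
$\Hess\tilde h$ eventually has a positive direction.

It eventually has a negative direction too. If the limit of $\lambda$ lies in
$(0,1)$, then $\rho''(r)$ has a positive limit and the last term of
\eqref{eq:hess} dominates. If the limit of $\lambda$ is $0$, then the limit point
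is a critical point of $h$ with $h=g$, hence a saddle. A negative direction of
$\Hess h$ there is then negative for $\Hess\tilde h$. So the points of the
sequence are eventually saddles, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:RS}}]
(1) Let $h_s$ be a path of Morse functions. The reflection $y\mapsto-y$ preserves
$V$ and $\mu_{1,-1}$. So it suffices to join the two given birth charts, up to
this reflection, by a path of birth charts for $h_s$. Charts can be shrunk by
dilations in the coordinates $(\mu_{1,1},y,z)$, so only their germs matter.

Since $N$ is connected, the two centers are joined by a path $q_s$ with $q_s$
regular for $h_s$. The implicit function theorem carries the first germ along
this path. Two germs with the same center differ by a local diffeomorphism $\psi$
that multiplies the first coordinate by a positive constant. Among such maps,
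$\delta^{-1}\psi(\delta\,\cdot)$ deforms $\psi$ to its linear part, and this in
turn deforms to the identity or to the reflection.

\smallskip
(2) After a small isotopy, $h_0$ and $h_1$ have no common critical point. Then
$dh_1-dh_0\neq0$ at all critical points of the functions $(1-s)h_0+sh_1$. Let
$h_s$ be a generic path close to this linear one. If $p$ is critical for some
member of the path, then $\partial_s\,dh_s(p)$ is close to $dh_1(p)-dh_0(p)$ for
all $s$. So $s\mapsto dh_s(p)$ has only one zero, and its derivative there is
nonzero. It follows that the curve of critical points in $[0,1]\times N$ projects
to an \emph{embedded} curve $\Gamma\subset N$.

By (C), the critical points that are not saddles form finitely many disjoint
closed arcs in the interior of $\Gamma$. Each is the closure of an arc of local
minima or of local maxima. Let $J$ be one of the first kind. At the points of
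$\Gamma$ on or near $J$, the Hessian has at least two positive eigenvalues.
Prolong $J$ slightly along $\Gamma$ at both ends, and then prolong one end to
$P_-$ in the complement of $\Gamma$. Lemma~\ref{lem:min} applies to $1+h_s$ in a
thin tube around the resulting arc. Arcs of maxima are treated with $P_+$ and
$1-h_s$, and all the tubes can be taken disjoint. After a further small
perturbation, we have a generic path from $h_0$ to $h_1$ with only saddles.

Consider a birth in this path, where $h_s=c(s)+x^3+(s_0-s)x+y^2-z^2$. Substitute
$(\delta^2x,\delta^3y,\delta^3z)$ for $(x,y,z)$ and put $s=s_0-\delta^4a$. For
small $\delta$ the rescaled chart contains $V$, and on it
\[
h_s=c(s)+\delta^6\mu_{a,a},\qquad -1\leq a\leq1.
\]
Replacing $\mu_{a,a}$ by $\mu_{a,-1}$ gives a path of Morse functions from a
stabilization of $h_{s_0-\delta^4}$ to $h_{s_0+\delta^4}$. Thus, up to $\sim$, a
birth is a stabilization, and a death is the reverse. If the path has $m$ births
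and $n$ deaths, then (1) and induction give $h_0^{(m)}\sim h_1^{(n)}$.

\smallskip
(3) Let $h_s$ be a path of Morse functions, with gradient-like fields $\xi_s$
tangent to $\partial P\times[-1,1]$. The ascending manifold of a point of index
$2$ and the descending manifold of a point of index $1$ each meet a level surface
in finitely many points. In a generic one-parameter family these points do not
collide (see \cite[1.5]{La}). So we may assume that no trajectory ascends from
index $2$ to index $1$.

Fix $s$, and take the points of index $1$ in order of increasing value. At each
stage, the descending trajectories of the current point end on $P_-$ or at points
of index $1$ whose values are already negative. Hence (B) makes its value
negative. Treat the points of index $2$ symmetrically. This gives a function
$\phi$, zero near $\partial N$, such that
\begin{itemize}
\item $\phi$ is constant near each critical point of $h_s$;
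\item $\xi_s(h_s+\phi)>0$ away from these points;
\item $h_s+\phi$ is negative at the points of index $1$ and positive at those of
index $2$.
\end{itemize}
For $s=0,1$ we take $\phi=0$. The same $\phi$ works for all nearby $s$, and the
three conditions are convex in $\phi$. A partition of unity in $s$ therefore gives
a smooth family $\phi_s$ satisfying them, with $\phi_0=\phi_1=0$. Then
$h_s+\phi_s$ is the required path.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R.~\.I.~Baykur and O.~Saeki, \emph{Simplifying indefinite
fibrations on $4$--manifolds}, Trans. Amer. Math. Soc. \textbf{376} (2023);
arXiv:1705.11169.

\bibitem{Be} S.~Behrens, \emph{On $4$--manifolds, folds and cusps}, Pacific J.
Math. \textbf{264} (2013); arXiv:1205.5192.

\bibitem{Ca} N.~A.~Castro, \emph{Trisecting smooth $4$--dimensional cobordisms},
arXiv:1703.05846.

\bibitem{CGP0} N.~A.~Castro, D.~T.~Gay and J.~Pinz\'on-Caicedo, \emph{Diagrams
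for relative trisections}, Pacific J. Math. \textbf{294} (2018), 275--305.

\bibitem{CGP} N.~A.~Castro, D.~T.~Gay and J.~Pinz\'on-Caicedo, \emph{Trisections
of $4$--manifolds with boundary}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018);
arXiv:1801.08692.

\bibitem{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de
fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970), 5--173.

\bibitem{CMRZ} S.~Courte, D.~Moussard, Q.~Ren and X.~Zhou, \emph{Multisections
and bridge positions in arbitrary dimensions}, arXiv:2608.00460.

\bibitem{Di} R.~Dissler, \emph{Relative multisections of higher-dimensional
manifolds with boundary}, arXiv:2608.22407.

\bibitem{EM} Y.~Eliashberg and N.~M.~Mishachev, \emph{Wrinkling of smooth
mappings and its applications.~I}, Invent. Math. \textbf{130} (1997), 345--369.

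\bibitem{GK2} D.~T.~Gay and R.~Kirby, \emph{Indefinite Morse $2$--functions:
broken fibrations and generalizations}, Geom. Topol. \textbf{19} (2015),
2465--2534.

\bibitem{GK4} D.~T.~Gay and R.~Kirby, \emph{Trisecting $4$--manifolds}, Geom.
Topol. \textbf{20} (2016), 3097--3132.

\bibitem{La} F.~Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by
Cerf's methods}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014);
arXiv:1202.1130.

\bibitem{Mi} J.~Milnor, \emph{Lectures on the $h$--cobordism theorem}, Princeton
Univ. Press, 1965.

\bibitem{Sa} O.~Saeki, \emph{Relative trisection maps on $4$--manifolds},
arXiv:2611.02494.

\end{thebibliography}

\end{document}
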